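\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bdim}{\mathbf{dim}\,}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\begin{document}

\title{Quiver Grassmannians associated with real root modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study quiver Grassmannians of the real root modules of an arbitrary quiver, without assuming rigidity. We show that they have a canonical partition into smooth unirational varieties whose Chow rings are generated by tautological classes. Consequently their Chow groups are finitely generated and the pure part of their homology is algebraic. Those which are smooth have property (S), and in particular positive Euler characteristic. Property (S) fails in the singular case: every finite simplicial complex is a homotopy retract of a quiver Grassmannian of a real root module.
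\end{abstract}

\maketitle

\subsection*{Keywords} Quiver Grassmannians, real roots, Euler characteristic, Chow groups, decomposition of the diagonal.

\section{Introduction and main results}

Euler characteristics of quiver Grassmannians are the coefficients of cluster characters \cite{CC}, and so one would like to know for which representations these varieties are well behaved. Some restriction is needed. The Euler characteristic can be negative \cite{DWZ}, and every projective variety is a quiver Grassmannian \cite{Re13}.

Two kinds of restriction have been successful. The first is combinatorial: Cerulli Irelli \cite{CI} used a torus action to prove positivity for orientable string modules, and Haupt \cite{Ha} extended the method to tree and band modules. The second is rigidity. If $M$ is a representation of an acyclic quiver with $\Ext^1(M,M)=0$, then its quiver Grassmannians are smooth \cite{CR} and have no odd cohomology \cite{Na,Qin}. Cerulli Irelli, Esposito, Franzen and Reineke \cite{CEFR} proved that their Chow rings are generated by tautological classes and that they have property (S), which we recall below.

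The indecomposable rigid representations belong to a larger class, the real root modules. By Kac's theorem \cite{Kac}, these are the indecomposable representations which are determined by their dimension vectors. They can have self-extension spaces of arbitrarily large dimension, and they cannot all be constructed by Ringel's universal extension functors \cite{Ri,Wi}.

In this paper we extend the geometric part of the rigid theory to all real root modules of all quivers (theorem~\ref{Thm:Main}). The main tool is a canonical filtration, defined by the conormal space to the orbit, for which a real root module is rigid as a filtered representation (propositions~\ref{Prop:Filtration} and~\ref{Prop:RealRoot}). We then show that odd homology and torsion do occur once the Grassmannian is singular (proposition~\ref{Prop:Example}).

We do not settle two natural questions. One is the conjecture that quiver Grassmannians of rigid representations have cellular decompositions (see \cite{CEFR,RW}). The other is whether the Euler characteristic is positive for all the singular quiver Grassmannians of real root modules. We prove this only when their homology is pure.

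Sections~\ref{Sec:Quivers} to~\ref{Sec:Examples} contain the definitions and the statements. The proofs occupy sections~\ref{Sec:ProofMain} to~\ref{Sec:ProofExample}.

\subsection{Quiver Grassmannians}\label{Sec:Quivers}
Let $Q=(Q_0,Q_1)$ be a finite quiver, possibly with loops and oriented cycles. Representations are complex and finite dimensional. We regard the maps $M_a\colon M_i\to M_j$ of a representation $M$ as operators on the total space $\bigoplus_i M_i$. The Euler form is
\[
\langle\alpha,\beta\rangle=\sum_{i\in Q_0}\alpha_i\beta_i-\sum_{a\colon i\to j}\alpha_i\beta_j .
\]
A \emph{real root module} is an indecomposable representation whose dimension vector $\bd$ satisfies $\langle\bd,\bd\rangle=1$.

We write $Gr_\be(M)$ for the projective variety of subrepresentations of $M$ of dimension vector $\be$, always with its reduced structure, and $\chi_\be(M)$ for its Euler characteristic.

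Let $Y$ be a projective variety, possibly reducible, with Chow group $A_*(Y)$. Following \cite{DLP}, $Y$ has \emph{property (S)} if $H_*(Y;\ZZ)$ is torsion free, vanishes in odd degrees, and is isomorphic to $A_*(Y)$ through the cycle map. In general $H_k(Y;\QQ)$ carries a mixed Hodge structure with weights at least $-k$ \cite{De}. Its \emph{pure part} is $W_{-k}H_k(Y;\QQ)$. The homology of $Y$ is \emph{pure} if it equals its pure part in every degree. This holds, for instance, when $Y$ is rationally smooth.

\subsection{The main result}\label{Sec:Main}
For a representation $M$ consider the map
\[
d\colon C^0=\bigoplus_i\End(M_i)\longrightarrow C^1=\bigoplus_{a\colon i\to j}\Hom(M_i,M_j),
\qquad (du)_a=M_au-uM_a .
\]
Its kernel is $\End(M)$ and its cokernel is $\Ext^1(M,M)$. Given a filtration by subrepresentations
\begin{equation}\label{Eq:Filtration}
M=M^0\supseteq M^1\supseteq\dots\supseteq M^\ell=0,
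\end{equation}
let $C^p_F\subseteq C^p$ consist of the elements whose components preserve every $M^k$.

\begin{definition}
The filtration \eqref{Eq:Filtration} is \emph{rigid} if $d\colon C^0_F\to C^1_F$ is surjective.
\end{definition}

Put $\mathbf{m}^k=\bdim M^k$. For a sequence of dimension vectors $\nu=(\nu^0,\dots,\nu^\ell)$ with $\nu^0=\be$, put
\[
Y_\nu=\{U\in Gr_\be(M):\ \bdim(U\cap M^k)=\nu^k\text{ for all }k\}.
\]
These sets are locally closed and partition $Gr_\be(M)$. The spaces $U_i\cap M_i^k$ form the \emph{tautological bundles} on $Y_\nu$.

\begin{theorem}\label{Thm:Main}
Every real root module has a canonical rigid filtration. Let $M$ be a real root module, or more generally any representation with a rigid filtration, and suppose that $Y=Gr_\be(M)$ is non-empty.
\begin{enumerate}
\item Every non-empty $Y_\nu$ is smooth, irreducible and unirational, and
\begin{equation}\label{Eq:Dim}
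\dim Y_\nu=\sum_{k=0}^{\ell-1}\langle\nu^k-\nu^{k+1},\ \mathbf{m}^k-\nu^k\rangle .
\end{equation}
\item The Chow ring of $Y_\nu$ is generated by the Chern classes of the tautological bundles. The group $A_*(Y)$ is finitely generated, and the exterior product $A_*(Y)\otimes A_*(T)\to A_*(Y\times T)$ is surjective for every variety $T$.
\item The pure part of $H_*(Y;\QQ)$ is spanned by classes of algebraic cycles. In particular it vanishes in odd degrees.
\item If the homology of $Y$ is pure, then $\chi_\be(M)>0$. If $Y$ is smooth, then it has property (S).
\end{enumerate}
\end{theorem}

If $M$ is rigid, the filtration $M\supseteq 0$ is rigid and there is only one piece $Y_\nu$. We then recover the results of \cite{CR,CEFR} on rigid representations quoted above. In general, part (1) shows that all the irreducible components of $Y$ are unirational. Thus the source of negativity in \cite{DWZ}, a smooth curve of genus three, is not available for real root modules.

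\subsection{The conormal filtration}\label{Sec:Conormal}
Let $\overline C=\bigoplus_{a\colon i\to j}\Hom(M_j,M_i)$. It is dual to $C^1$ under the pairing $(c,\eta)=\sum_a\tr(c_a\eta_a)$. Define $\mu\colon\overline C\to C^0$ by $\mu(\eta)=\sum_a(M_a\eta_a-\eta_aM_a)$. Then
\begin{equation}\label{Eq:Adjoint}
(du,\eta)=-\tr\bigl(u\,\mu(\eta)\bigr).
\end{equation}
Hence $\cH(M):=\ker\mu$ is the annihilator of $dC^0$. It is the conormal space to the orbit of $M$, and it is dual to $\Ext^1(M,M)$.

\begin{definition}
The \emph{conormal filtration} of $M$ is defined as follows: $M^0=M$, and $M^{k+1}$ is the subrepresentation generated by the spaces $\eta_a(M^k)$ for all $\eta\in\cH(M)$ and $a\in Q_1$. We call $M$ \emph{conormally nilpotent} if $M^\ell=0$ for some $\ell$.
\end{definition}

The inclusions $M^{k+1}\subseteq M^k$ follow by induction on $k$.

\begin{proposition}\label{Prop:Filtration}
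A representation has a rigid filtration if and only if it is conormally nilpotent. In that case its conormal filtration is rigid.
\end{proposition}

\begin{example}
Let $Q$ have arrows $a\colon1\to2$, $b\colon2\to3$ and $c\colon1\to3$. Let $M$ have bases $\{x\}$, $\{u,v\}$, $\{z\}$ at the three vertices, with $M_ax=u$, $M_bu=0$, $M_bv=z$ and $M_cx=z$. This is a non-rigid real root module. The space $\cH(M)$ is spanned by the element $\eta$ with $\eta_au=0$, $\eta_av=x$, $\eta_bz=u$ and $\eta_c=0$. So $M^1$ has basis $\{x,u,z\}$, $M^2$ has basis $\{u\}$, and $M^3=0$.
\end{example}

Suppose that $M'$ and $M''$ have rigid filtrations and $\Ext^1(M',M'')=0$. Then the terms $M'^k\oplus M''$, followed by the terms $M''^k$, form a rigid filtration of $M'\oplus M''$. Indeed, its complex $C^\bullet_F$ is the direct sum of those of $M'$ and $M''$ and of the complex which computes $\Ext^1(M',M'')$. In particular every representation of a Dynkin quiver has a rigid filtration, a fact which underlies Reineke's desingularizations of orbit closures \cite{Re03}.

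\subsection{Real root modules}\label{Sec:RealRoot}

\begin{proposition}\label{Prop:RealRoot}
Every real root module is conormally nilpotent.
\end{proposition}

Propositions~\ref{Prop:Filtration} and~\ref{Prop:RealRoot} together give the first sentence of theorem~\ref{Thm:Main}.

\subsection{Explicit examples}\label{Sec:Examples}
Let $K$ be a non-empty finite simplicial complex. We regard it as a family of proper subsets of $\{1,\dots,m\}$, and we denote by $\Sigma$ the family of subsets which are not faces. In particular $\{1,\dots,m\}\in\Sigma$. Let $Q_K$ be the acyclic quiver with vertices $\infty,0,1,\dots,m$ and $\sigma\in\Sigma$, and with arrows
\[
\infty\to0,\qquad 0\to i\quad(1\le i\le m),\qquad i\to\sigma\quad(i\in\sigma\in\Sigma).
\]
Let $\varepsilon_1,\dots,\varepsilon_m$ be the standard basis of $\CC^m$. Let $\CC^\sigma$ be the span of the $\varepsilon_i$ with $i\in\sigma$, and let $D_i=\{t\in\CC^m:t_i=0\}$. We define a representation $M=M(K)$ on the spaces
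\[
M_\infty=\CC,\qquad M_0=\CC^m,\qquad
M_i=D_i\oplus\bigoplus_{\sigma\in\Sigma,\ \sigma\ni i}\CC^\sigma,\qquad M_\sigma=\CC^\sigma .
\]
The arrow $\infty\to0$ sends $1$ to $\varepsilon_1+\dots+\varepsilon_m$. The arrow $0\to i$ sends $t$ to $\bigl(t-t_i\varepsilon_i,(t_i\varepsilon_i)_\sigma\bigr)$. The arrow $i\to\sigma$ is the projection. Finally, let $e_\infty=0$, $e_0=e_1=\dots=e_m=1$ and $e_\sigma=|\sigma|-1$.

\begin{proposition}\label{Prop:Example}
The representation $M(K)$ is a real root module, and
\begin{equation}\label{Eq:Example}
Gr_\be(M(K))\cong\Bigl\{(t,(h_\sigma))\in\PP(\CC^m)\times\prod_{\sigma\in\Sigma}\PP\bigl((\CC^\sigma)^*\bigr):\ t_ih_{\sigma,i}=0\text{ for }i\in\sigma\Bigr\}.
\end{equation}
The geometric realization $|K|$ is a homotopy retract of this variety. In particular $H_*(K;\ZZ)$ is a direct summand of its homology.
\end{proposition}

\begin{example}
Let $K$ be the boundary of a triangle. Then $Q_K$ has six vertices and $M(K)$ has dimension vector $(1,3,5,5,5,3)$. The quiver Grassmannian is given by $t_1h_1=t_2h_2=t_3h_3=0$ in $\PP^2\times\PP^2$. It is a hexagon of projective lines, and its first homology group is $\ZZ$.
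\end{example}

Hence in theorem~\ref{Thm:Main} we can omit neither the word ``pure'' from part (3) nor the smoothness hypothesis from part (4). These examples do not decide the question of the sign. A torus acts on \eqref{Eq:Example} with finitely many fixed points, so its Euler characteristic is positive, as in \cite{CI}.

\section{Proof of theorem~\ref{Thm:Main}}\label{Sec:ProofMain}

We fix a rigid filtration of $M$ and prove parts (1) to (4). Let $X=Y_\nu$ be non-empty, and let $n$ be the right hand side of \eqref{Eq:Dim}. For $U\in X$ we write $U^k=U\cap M^k$.

By a \emph{chain} we mean a sequence $W=(W^0\supseteq\dots\supseteq W^\ell)$ of subrepresentations with $W^k\subseteq M^k$ and $\bdim W^k=\nu^k$. Chains form a closed subvariety of a product of Grassmannians. The map $U\mapsto(U^k)$ identifies $X$ with the open subset of chains such that $W^k=W^0\cap M^k$ for all $k$. Let $\overline X$ be the closure of $X$ in the variety of chains.

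Let $U\in X$ and let $W$ be a chain. For vertices $i,j$, let $H_{ij}(U,W)$ be the space of families of linear maps
\[
f^k\colon U_i^k\to M_j^k/W_j^k\qquad(0\le k<\ell)
\]
which commute with the natural maps from level $k+1$ to level $k$. If we choose decompositions $U_i^k=G_i^k\oplus U_i^{k+1}$, then restriction gives an isomorphism
\begin{equation}\label{Eq:Split}
H_{ij}(U,W)\cong\bigoplus_k\Hom(G_i^k,M_j^k/W_j^k).
\end{equation}
Put
\[
C^0(U,W)=\bigoplus_iH_{ii}(U,W),\qquad C^1(U,W)=\bigoplus_{a\colon i\to j}H_{ij}(U,W),
\]
with differential $(df)_a^k=M_af^k-f^kM_a$. By \eqref{Eq:Split} we have
\begin{equation}\label{Eq:Rank}
\dim C^0(U,W)-\dim C^1(U,W)=n .
\end{equation}
Restriction to $U^k$ followed by reduction modulo $W^k$ defines a map of complexes $\rho\colon C^\bullet_F\to C^\bullet(U,W)$.

\begin{lemma}\label{Lem:Onto}
The map $\rho$ is surjective in both degrees, and the differential $d\colon C^0(U,W)\to C^1(U,W)$ is surjective.
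\end{lemma}

\begin{proof}
Since $U^{k+1}=U\cap M^{k+1}$, we have $G_i^k\cap M_i^{k+1}=0$. So $G_i^k$ lies in a complement of $M_i^{k+1}$ in $M_i^k$. A filtration preserving map $M_i\to M_j$ can be prescribed freely on these complements, with values in $M_j^k$ on the $k$-th one. By \eqref{Eq:Split}, $\rho$ is surjective. The last assertion follows because $C^0_F\to C^1_F$ is surjective.
\end{proof}

\subsection*{Part (1)}
Let $P$ be the group of invertible elements of $C^0_F$. It acts on $C^1_F$ by conjugation, and we regard $M$ as a point of $C^1_F$. The differential of the orbit map is $-d$, so the orbit $P\cdot M$ is open.

Fix $U\in X$. Let $O$ be the variety of all $Q_0$-graded subspaces of $M$ which meet each $M^k$ in dimension $\nu^k$. It is a single $P$-orbit, and it contains $X$. Let $L\subseteq C^1_F$ be the linear space of elements which preserve $U$. For the chain $W=(U^k)$, the kernels of $\rho$ in degrees $0$ and $1$ are the Lie algebra of the stabilizer of $U$ and the space $L$. Lemma~\ref{Lem:Onto} and \eqref{Eq:Rank} therefore give
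\[
\dim O-(\dim C^1_F-\dim L)=n .
\]

Let $\widetilde L$ be the preimage of $X$ under the smooth surjection $P\to O$, $g\mapsto g^{-1}U$. Thus $\widetilde L=\{g\in P:g\cdot M\in L\}$. As $x$ varies in the non-empty open subset $L\cap P\cdot M$ of $L$, the filtration preserving homomorphisms $M\to x$ form a vector bundle of rank $\dim C^0_F-\dim C^1_F$. The map $g\mapsto(g\cdot M,g)$ identifies $\widetilde L$ with the open subset of isomorphisms in this bundle. So $\widetilde L$ is smooth, irreducible and rational. It follows that $X$ is smooth, irreducible and unirational, and that
\[
\dim X=\dim\widetilde L-\dim P+\dim O=n .
\]

\subsection*{Part (2)}
We use the method of the diagonal of Ellingsrud and Str{\o}mme \cite{ES}, which was applied to rigid representations in \cite{CEFR}. As in the work of McGerty and Nevins \cite{MN}, only one factor is compactified.

The decompositions in \eqref{Eq:Split} can be chosen locally on $X$. Hence the spaces $H_{ij}(U,W)$ form a vector bundle on $X\times\overline X$, which is a subbundle of $\bigoplus_k\Hom(U_i^k,M_j^k/W_j^k)$. The conditions ``$f^k=0$ for all $k>r$'' define a filtration of it by subbundles, with quotients
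\[
(U_i^r/U_i^{r+1})^*\otimes(M_j^r/W_j^r).
\]
By lemma~\ref{Lem:Onto}, the kernel of $d\colon C^0(U,W)\to C^1(U,W)$ is a vector bundle $\mathcal V$ of rank $n$ on $X\times\overline X$. The Whitney formula and the formula for the Chern classes of a tensor product give a finite sum
\begin{equation}\label{Eq:Diagonal}
c_n(\mathcal V)=\sum_s\alpha_s\,\beta_s .
\end{equation}
Here each $\alpha_s$ is an integral polynomial in the Chern classes of the tautological bundles on $X$, and each $\beta_s$ is an integral polynomial in Chern classes of bundles on $\overline X$.

The element $\rho(\mathrm{id}_M)$ is a section of $\mathcal V$. Its components are the natural maps $U_i^k\to M_i^k/W_i^k$, whose vanishing defines the diagonal of a Grassmannian as a scheme. So its zero scheme is the graph of the inclusion $X\to\overline X$.

Let $T$ be a variety, let $Z\subseteq X\times T$ be an irreducible closed subvariety, and let $\overline Z$ be its closure in $\overline X\times T$. We pull the section back to $X\times\overline Z$. Its zero scheme is the graph $\Gamma\subseteq X\times Z$ of the projection $Z\to X$. Since $X$ is smooth of dimension $n$, this graph is regularly embedded of codimension $n$. Therefore $c_n(\mathcal V)\cap[X\times\overline Z]=[\Gamma]$, by \cite[Proposition~14.1]{Fu}. Pushing forward along the proper map $X\times\overline Z\to X\times T$ and using \eqref{Eq:Diagonal}, we obtain
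\[
[Z]=\sum_s\bigl(\alpha_s\cap[X]\bigr)\times(\mathrm{pr}_T)_*\bigl(\beta_s\cap[\overline Z]\bigr).
\]
Thus $A_*(X)\otimes A_*(T)\to A_*(X\times T)$ is surjective. When $T$ is a point, the formula shows that the finitely many classes $\alpha_s\cap[X]$ span $A_*(X)$.

Now list the non-empty pieces $Y_\nu$ as $X_1,\dots,X_N$, in weakly decreasing order of $\sum_{i,k}\nu_i^k$. By semicontinuity of $\dim(U_i\cap M_i^k)$, each union $Y_r=X_1\cup\dots\cup X_r$ is closed. The assertions about $Y$ follow by induction on $r$ from the exact sequences
\[
A_*(Y_{r-1}\times T)\to A_*(Y_r\times T)\to A_*(X_r\times T)\to0 .
\]

\subsection*{Part (3)}
Let $\widetilde X\to\overline X$ be a projective resolution which is an isomorphism over $X$. On $X\times\widetilde X$ the class $c_n(\mathcal V)$ is dual to the graph of the inclusion $X\to\widetilde X$. Let $\gamma\in H^*(\widetilde X;\QQ)$. Multiplying \eqref{Eq:Diagonal} by $\gamma$ and integrating over $\widetilde X$ gives
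\[
\gamma|_X=\sum_s\Bigl(\int_{\widetilde X}\beta_s\,\gamma\Bigr)\alpha_s .
\]
The image of $H^p(\widetilde X;\QQ)$ in $H^p(X;\QQ)$ is $W_pH^p(X;\QQ)$ \cite{De}. By Poincar\'e duality, the pure part $W_{-k}H_k^{BM}(X;\QQ)$ of Borel--Moore homology is therefore spanned by algebraic cycles.

The functor $W_{-k}$ is exact on mixed Hodge structures, so the sequences
\[
W_{-k}H_k(Y_{r-1};\QQ)\to W_{-k}H_k(Y_r;\QQ)\to W_{-k}H_k^{BM}(X_r;\QQ)
\]
are exact. A cycle on $X_r$ extends to $Y_r$ by taking closures, and classes of cycles lie in the pure part. Part (3) follows by induction on $r$.

\subsection*{Part (4)}
If the homology of $Y$ is pure, then by part (3) its odd Betti numbers vanish. Since $Y$ is non-empty, $\chi_\be(M)>0$.

Suppose that $Y$ is smooth. By part (2) with $T=Y$, the class of the diagonal in $A_*(Y\times Y)$ is a sum of exterior products. A smooth projective variety with such a decomposition of the diagonal has property (S), by \cite[Theorem~2.1]{ES} applied to each connected component. \qed

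\section{Proof of proposition~\ref{Prop:Filtration}}

For any filtration \eqref{Eq:Filtration}, a basis adapted to it shows that an element $\eta\in\overline C$ satisfies
\begin{equation}\label{Eq:Lowering}
(C^1_F,\eta)=0\iff\eta_a(M^k)\subseteq M^{k+1}\text{ for all $a$ and all }k<\ell .
\end{equation}
If the filtration is rigid, then $C^1_F\subseteq dC^0$, and every $\eta\in\cH(M)$ satisfies these conditions. By induction the $k$-th term of the conormal filtration is contained in $M^k$. So $M$ is conormally nilpotent.

Conversely, suppose that the conormal filtration $(M^k)$ ends with $M^\ell=0$. By \eqref{Eq:Lowering}, $C^1_F$ is annihilated by $\cH(M)$, that is,
\begin{equation}\label{Eq:Coboundary}
C^1_F\subseteq dC^0 .
\end{equation}
The proposition therefore follows from the next lemma.

\begin{lemma}
For the conormal filtration of a conormally nilpotent representation, $u\in C^0$ and $du\in C^1_F$ imply $u\in C^0_F$.
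\end{lemma}

\begin{proof}
We use induction on $\ell$. There is nothing to prove if $\ell\le1$.

\emph{Step 1: every homomorphism $f\colon M^1\to M$ satisfies $f(M^k)\subseteq M^k$ for $k\ge1$.}
Let $\eta\in\cH(M)$. Each $\eta_a$ has its image in $M^1$, so $f\eta=(f\eta_a)_a$ is a well defined element of $\overline C$. We have $\mu(f\eta)=f\mu(\eta)=0$, so $f\eta\in\cH(M)$. Consequently $f\eta_a(M^{k-1})\subseteq M^k$. The spaces $\eta_a(M^{k-1})$ generate $M^k$, which proves the assertion.

\emph{Step 2: if $du\in C^1_F$, then $u(M^1)\subseteq M^1$.}
Let $c\in C^1$ be any element whose components vanish on $M^1$. It belongs to $C^1_F$, so $c=dv$ for some $v\in C^0$ by \eqref{Eq:Coboundary}. The restriction of $v$ to $M^1$ is then a homomorphism, and step 1 gives $v\in C^0_F$.

Let $\eta\in\cH(M)$. We pair the identity $d(vu)=c\,u+v\,(du)$ with $\eta$. The left hand side pairs to zero because it lies in $dC^0$. The term $v\,(du)$ pairs to zero because it lies in $C^1_F$. Hence
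\[
\sum_a\tr(c_a\,u\,\eta_a)=0 .
\]
For each arrow $a\colon i\to j$, the component $c_a$ is an arbitrary map $M_i/M_i^1\to M_j$. So every $u\eta_a$ has its image in $M^1$.

The map $M^1\to M/M^1$ induced by $u$ is a homomorphism, because $du$ preserves $M^1$. We have just shown that it vanishes on the spaces $\eta_a(M)$, which generate $M^1$. So it is zero.

\emph{Step 3: the conormal filtration of $M^1$ is $M^1\supseteq M^2\supseteq\dots\supseteq M^\ell$.}
Elements of $\cH(M)$ restrict to elements of $\cH(M^1)$. It therefore suffices to show that every $\eta'\in\cH(M^1)$ satisfies $\eta'_a(M^k)\subseteq M^{k+1}$ for $1\le k<\ell$.

Let $c'$ be a $1$-cochain of $M^1$ which preserves the $M^k$. Any extension $c$ of $c'$ to $M$ belongs to $C^1_F$. By \eqref{Eq:Coboundary} we have $c=dv$, and $v$ preserves $M^1$ by step 2. So $c'=d(v|_{M^1})$, and $(c',\eta')=0$. The assertion now follows from \eqref{Eq:Lowering} applied to $M^1$.

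To conclude, let $du\in C^1_F$. By step 2, $u$ restricts to $M^1$. By step 3 and the inductive hypothesis, the restriction preserves all the $M^k$ with $k\ge1$.
\end{proof}

\section{Proof of proposition~\ref{Prop:RealRoot}}

Let $M$ be a real root module with dimension vector $\bd$ and total space $V$. Then $\End(M)=\CC\oplus J$, where $J$ is a nilpotent ideal. Since $\langle\bd,\bd\rangle=1$, we have
\begin{equation}\label{Eq:DimJ}
\dim J=\dim\Ext^1(M,M)=\dim\cH(M).
\end{equation}

We first lift $M$ to a deformed preprojective algebra with a generic parameter. This device is due to Crawley-Boevey and Van den Bergh \cite{CB,CBVdB}. The vector $\bd$ is indivisible, because $\langle\bd,\bd\rangle=1$. So we can choose $\lambda\in\CC^{Q_0}$ with $\lambda\cdot\bd=0$ and $\lambda\cdot\beta\ne0$ for every dimension vector $\beta\le\bd$ other than $0$ and $\bd$.

We regard $\lambda$ as an element of $C^0$. Every endomorphism $\phi$ of $M$ is the sum of a scalar and a nilpotent map, so $\tr(\lambda\phi)=0$. By \eqref{Eq:Adjoint}, the image of $\mu$ is the annihilator of $\End(M)$. Hence there is $\xi\in\overline C$ with $\mu(\xi)=\lambda$.

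\begin{lemma}\label{Lem:Transitive}
For every $r\ge1$, the group $N_r=1+J\otimes\Mat_r(\CC)$ acts transitively by conjugation on the affine space $\xi\otimes1+\cH(M)\otimes\Mat_r(\CC)$.
\end{lemma}

\begin{proof}
This affine space is the fibre over $\lambda$ of the map $\mu$ associated with $M\otimes\CC^r$. The group $N_r$ consists of automorphisms of $M\otimes\CC^r$, so it acts on this fibre.

Suppose that $\phi\in J$ commutes with all the $\xi_a$. Its image is then stable under all the $M_a$ and $\xi_a$. Taking the trace of $\mu(\xi)=\lambda$ on it gives $\lambda\cdot\bdim\phi(M)=0$. As $\phi$ is nilpotent, $\phi(M)\ne M$, and so $\phi=0$. Applying this to matrix entries, we see that $\xi\otimes1$ has trivial stabilizer in $N_r$.

By \eqref{Eq:DimJ}, the orbit of $\xi\otimes1$ is therefore dense. It is also closed, because orbits of unipotent groups on affine varieties are closed (the Kostant--Rosenlicht theorem).
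\end{proof}

Let $A\subseteq\End_\CC(V)$ be the image of the path algebra of $Q$. Consider an operator
\begin{equation}\label{Eq:Word}
w=p_0\,\eta^{(1)}_{a_1}\,p_1\cdots\eta^{(r)}_{a_r}\,p_r,
\qquad r\ge1,\quad p_s\in A,\quad\eta^{(s)}\in\cH(M).
\end{equation}
We claim that $w$ is nilpotent. Put $\zeta=\sum_{s=1}^r\eta^{(s)}\otimes E_{s,s+1}$, where the indices of the matrix units are read modulo $r$. Omitting the factors $\otimes1$, consider the operators
\[
w(t)=p_0(\xi_{a_1}+t\zeta_{a_1})p_1\cdots(\xi_{a_r}+t\zeta_{a_r})p_r\qquad(t\in\CC)
\]
on $V\otimes\CC^r$. The group $N_r$ commutes with $A$. So by lemma~\ref{Lem:Transitive} each $w(t)$ is conjugate to $w(0)$, and the eigenvalues of $t^{-r}w(t)$ tend to zero as $t\to\infty$. It follows that
\[
\lim_{t\to\infty}t^{-r}w(t)=p_0\zeta_{a_1}p_1\cdots\zeta_{a_r}p_r
\]
is nilpotent. This operator is block diagonal and its first block is $w$, which proves the claim.

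The span $I$ of the operators \eqref{Eq:Word} is closed under multiplication, and by the claim all its elements have trace zero. Applying this to powers shows that all its elements are nilpotent. So the finite dimensional algebra $I$ is nilpotent. The conormal filtration satisfies $M^k\subseteq I^kV$ for $k\ge1$, and hence it reaches zero. \qed

\section{Proof of proposition~\ref{Prop:Example}}\label{Sec:ProofExample}

Let $\bd=\bdim M(K)$ and $c_i=\sum_{\sigma\in\Sigma,\,\sigma\ni i}|\sigma|$. Then $d_i=m-1+c_i$ for $1\le i\le m$, and $\sum_ic_i=\sum_\sigma|\sigma|^2$. Hence
\begin{align*}
\langle\bd,\bd\rangle&=1+m^2-m+\sum_\sigma|\sigma|^2+\sum_{i=1}^md_i(d_i-m-c_i)\\
&=1+m^2-m+\sum_\sigma|\sigma|^2-\sum_{i=1}^m(m-1+c_i)=1 .
\end{align*}

Let $\phi$ be an endomorphism of $M=M(K)$. The path $0\to i\to\sigma$ acts by $t\mapsto t_i\varepsilon_i$, and every $i$ lies in some $\sigma\in\Sigma$. So $\phi_0$ preserves every hyperplane $D_i$, and it is diagonal. It also preserves the line through $\varepsilon_1+\dots+\varepsilon_m$, so it is a scalar $\gamma$. It follows that $\phi_\infty=\gamma$ and that $\phi_\sigma=\gamma$ for all $\sigma$.

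At a vertex $1\le i\le m$, the map $\phi_i-\gamma$ then vanishes on the image of $M_0$. It takes its values in $D_i$, the kernel of $M_i\to\bigoplus_{\sigma\ni i}M_\sigma$, and $D_i$ is contained in the image of $M_0$. Therefore $(\phi-\gamma)^2=0$. So $\End(M)$ is local, and $M$ is a real root module.

Let $U\in Gr_\be(M)$. The maps $M_0\to M_i$ are injective, so the line $U_0=\CC t$ determines all the lines $U_i$. Write $U_\sigma=\ker h_\sigma$. The remaining conditions say that $t_i\varepsilon_i\in U_\sigma$ for $i\in\sigma$. This gives \eqref{Eq:Example}.

Let $Y$ be the variety \eqref{Eq:Example}. We realize $|K|$ as the set of probability vectors $p\in\mathbb R^m$ whose support is a face of $K$. If $(t,h)\in Y$, then the support of $t$ is a face, because each $h_\sigma$ is non-zero. So there is a continuous map
\[
R\colon Y\to|K|,\qquad R(t,h)_i=\frac{|t_i|}{|t_1|+\dots+|t_m|}.
\]
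In the other direction, put $\delta=1/(2m)$ and define $S\colon|K|\to Y$ by
\[
t_i=\max(p_i-\delta,0),\qquad h_{\sigma,i}=\max(\delta-p_i,0).
\]
We have $t\ne0$ because some $p_i$ is at least $1/m$. We have $h_\sigma\ne0$ because $p_i=0$ for some $i\in\sigma$. Clearly $t_ih_{\sigma,i}=0$. So $S$ is well defined and continuous.

The support of $R(S(p))$ is contained in the support of $p$. Hence the segment which joins these two points lies in $|K|$, and $R\circ S$ is homotopic to the identity. \qed

\begin{thebibliography}{99}

\bibitem{CC} P.~Caldero and F.~Chapoton, \emph{Cluster algebras as Hall algebras of quiver representations}, Comment. Math. Helv. 81 (2006).

\bibitem{CR} P.~Caldero and M.~Reineke, \emph{On the quiver Grassmannian in the acyclic case}, J. Pure Appl. Algebra 212 (2008).

\bibitem{CI} G.~Cerulli Irelli, \emph{Quiver Grassmannians associated with string modules}, J. Algebraic Combin. 33 (2011).

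\bibitem{CEFR} G.~Cerulli Irelli, F.~Esposito, H.~Franzen and M.~Reineke, \emph{Cell decompositions and algebraicity of cohomology for quiver Grassmannians}, Adv. Math. 379 (2021).

\bibitem{CB} W.~Crawley-Boevey, \emph{Geometry of the moment map for representations of quivers}, Compositio Math. 126 (2001).

\bibitem{CBVdB} W.~Crawley-Boevey and M.~Van den Bergh, \emph{Absolutely indecomposable representations and Kac--Moody Lie algebras}, Invent. Math. 155 (2004).

\bibitem{DLP} C.~De Concini, G.~Lusztig and C.~Procesi, \emph{Homology of the zero-set of a nilpotent vector field on a flag manifold}, J. Amer. Math. Soc. 1 (1988).

\bibitem{De} P.~Deligne, \emph{Th\'eorie de Hodge II, III}, Publ. Math. IH\'ES 40 (1971) and 44 (1974).

\bibitem{DWZ} H.~Derksen, J.~Weyman and A.~Zelevinsky, \emph{Quivers with potentials and their representations II: applications to cluster algebras}, J. Amer. Math. Soc. 23 (2010).

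\bibitem{ES} G.~Ellingsrud and S.~A.~Str{\o}mme, \emph{Towards the Chow ring of the Hilbert scheme of $\PP^2$}, J. Reine Angew. Math. 441 (1993).

\bibitem{Fu} W.~Fulton, \emph{Intersection theory}, second edition, Springer, 1998.

\bibitem{Ha} N.~Haupt, \emph{Euler characteristics of quiver Grassmannians and Ringel--Hall algebras of string algebras}, Algebr. Represent. Theory 15 (2012).

\bibitem{Kac} V.~G.~Kac, \emph{Infinite root systems, representations of graphs and invariant theory}, Invent. Math. 56 (1980).

\bibitem{MN} K.~McGerty and T.~Nevins, \emph{Kirwan surjectivity for quiver varieties}, Invent. Math. 212 (2018).

\bibitem{Na} H.~Nakajima, \emph{Quiver varieties and cluster algebras}, Kyoto J. Math. 51 (2011).

\bibitem{Qin} F.~Qin, \emph{Quantum cluster variables via Serre polynomials}, J. Reine Angew. Math. 668 (2012).

\bibitem{Re03} M.~Reineke, \emph{Quivers, desingularizations and canonical bases}, in Studies in memory of Issai Schur, Progr. Math. 210, Birkh\"auser, 2003.

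\bibitem{Re13} M.~Reineke, \emph{Every projective variety is a quiver Grassmannian}, Algebr. Represent. Theory 16 (2013).

\bibitem{Ri} C.~M.~Ringel, \emph{Reflection functors for hereditary algebras}, J. London Math. Soc. (2) 21 (1980).

\bibitem{RW} D.~Rupel and T.~Weist, \emph{Cell decompositions for rank two quiver Grassmannians}, arXiv:1803.06590.

\bibitem{Wi} M.~Wiedemann, \emph{A remark on the constructibility of real root representations of quivers using universal extension functors}, J. Algebra 321 (2009).

\end{thebibliography}

\end{document}
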